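\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mR}{\mathbb{R}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mN}{\mathbb{N}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\gl}{\mathfrak{gl}_N}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Hermite functions in every super-dimension]
{Orthogonality of Hermite functions in every super-dimension and for any number of particles}
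\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For one particle in a superspace $\mR^{m|2n}$ of super-dimension $M=m-2n>0$, Coulembier, De Bie and Sommen found an inner product which makes the spherical Hermite functions orthogonal and the invariant Schr\"odinger operators symmetric. Here the problem is solved for $N$ interacting particles and every $M$. Such an inner product exists if and only if $M\ge 2N-1$, and all these operators have only real eigenvalues if and only if $M\ge 2N-2$. Below the two thresholds, the least number of negative squares of an indefinite inner product and the largest number of non-real eigenvalues are determined exactly. Finally, the one-particle Mehler formula is extended from $M>1$ to every $M$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The subject of this paper is quantum mechanics on the superspace $\mR^{m|2n}$, which has $m$ commuting and $2n$ anti-commuting co-ordinates. We assume $m,n\ge1$ throughout, and write $M=m-2n$ and $\mN=\{0,1,2,\dots\}$.

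The basic example is the oscillator $\frac12(-\nabla^2+R^2)$, with $\nabla^2$ the super Laplace operator and $R^2$ the squared norm. Unless $M\in-2\mN$, it has an eigenbasis of spherical Hermite functions
\begin{equation}\label{phi}
\varphi_{j,k,l}=4^j j!\,L_j^{\frac M2+k-1}(R^2)\,H_k^{(l)}\,e^{-R^2/2},
\end{equation}
where $H_k^{(l)}$ runs through a basis of the harmonics of degree $k$. The canonical inner product does not make these functions orthogonal, and it does not make anharmonic oscillators symmetric.

Coulembier, De Bie and Sommen \cite{CDS} repaired both defects for $M>0$ by means of a new inner product. They proved that $R^2$ and $\nabla^2$ cannot both be symmetric for any inner product if $M\le0$, and gave a Mehler formula for $M>1$. Still for $M>0$, Coulembier and De Bie \cite{CD} extended the product to Schwartz functions and studied self-adjointness. For $M\le0$ the module structure of the polynomials is described in \cite{C,LS}. All this work concerns a single particle.

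For $N$ particles $\bx_1,\dots,\bx_N$ the corresponding operators are
\begin{equation}\label{HV}
H_V=-\tfrac12\nabla^2+V(Q),\qquad Q=(\langle \bx_a,\bx_b\rangle)_{a,b=1}^N,
\end{equation}
where $\nabla^2$ is now the total Laplacian and $V$ is a real polynomial on symmetric matrices. We address three questions.
\begin{itemize}
\item \textbf{Q1:} When is there an inner product making all $H_V$ symmetric? If there is none, how many negative squares does a non-degenerate hermitian form with this property need?
\item \textbf{Q2:} How many non-real eigenvalues can $H_V$ have on the Schwartz space?
\item \textbf{Q3:} Is there a Mehler formula for $M\le1$, even when the functions \eqref{phi} are not a basis?
\end{itemize}
Let $\cP_k$ be the space of homogeneous polynomials of degree $k$. For $N=1$ put
\begin{equation}\label{kappa}
\kappa=\sum_{0\le k<-M/2}\dim\cP_k,
\end{equation}
the number of states of the oscillator with negative energy.

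The answer to \textbf{Q1} is that \emph{an inner product exists if and only if $M\ge 2N-1$}. The least number of negative squares is $\kappa$ if $N=1$ and $M$ is odd and negative, and it is infinite in all remaining cases (Theorems \ref{main} and \ref{nogo}). For $M\ge2N-1$ the product extends to Schwartz functions, and $H_V$ is essentially self-adjoint when the potential is bounded below (Theorem \ref{schwartz}).

The answer to \textbf{Q2} is that \emph{all $H_V$ have only real eigenvalues if and only if $M\ge2N-2$}. Otherwise the largest number of conjugate pairs is exactly $\kappa$ for $N=1$, and there is no bound for $N\ge2$ (Theorems \ref{real}, \ref{one} and \ref{many}). In particular, $M>0$ does not guarantee real energies once two particles interact. The answer to \textbf{Q3} is affirmative for every $M$ (Theorem \ref{mehler}).

Several ideas are borrowed. Correcting the Berezin pairing by signs is the idea of \cite{CDS}. In place of the explicit integrals computed there we use the Casimir criterion for unitarity of Parthasarathy and of Enright, Howe and Wallach \cite{EHW}. On ordinary $\mR^m$, the inequality $m\ge2N-1$ is known as the exact range for separation of variables \cite{L,B}. Laguerre polynomials with parameter below $-1$ are known to be orthogonal for an indefinite product, see \cite{D}. Bounding non-real eigenvalues through neutral subspaces goes back to Pontryagin, and creating them from states of opposite sign goes back to Krein. Complex energies in even negative dimension were found by Dunne and Halliday \cite{DH}, and we use Pobylitsa's analysis \cite{P} of the radial equation in that case.

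Section \ref{prelim} sets up harmonic analysis in several supervectors. Sections \ref{forms}, \ref{schr} and \ref{secmehler} answer \textbf{Q1}, \textbf{Q2} and \textbf{Q3}. Section \ref{concl} collects the results in a table, and the appendix contains two standard tools.

\section{Harmonic analysis in several supervectors}\label{prelim}

\subsection{Invariant operators}

The supervector $\bx_a$ has commuting co-ordinates $x_{ai}$ ($i\le m$) and anti-commuting co-ordinates $\xi_{aj},\eta_{aj}$ ($j\le n$). The latter generate a Grassmann algebra $\Lambda$. Put $\cP=\mC[x_{ai}]\otimes\Lambda$, $\cS=\cS(\mR^{mN})\otimes\Lambda$ and
\begin{align*}
Q_{ab}&=\sum_i x_{ai}x_{bi}-\tfrac12\sum_j(\xi_{aj}\eta_{bj}+\xi_{bj}\eta_{aj})=\langle\bx_a,\bx_b\rangle,\\
\Delta_{ab}&=\sum_i\partial_{x_{ai}}\partial_{x_{bi}}-2\sum_j(\partial_{\xi_{aj}}\partial_{\eta_{bj}}+\partial_{\xi_{bj}}\partial_{\eta_{aj}}),\\
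E_{ab}&=\sum_i x_{ai}\partial_{x_{bi}}+\sum_j(\xi_{aj}\partial_{\xi_{bj}}+\eta_{aj}\partial_{\eta_{bj}}).
\end{align*}
The traces of these three matrices are $R^2$, $\nabla^2$ and $\mE$. The $E_{ab}$ span $\gl$, and with $\hat E_{ab}=E_{ab}+\frac M2\delta_{ab}$ one has
\begin{equation}\label{comm}
\begin{gathered}
{[E_{ab},Q_{cd}]}=\delta_{bc}Q_{ad}+\delta_{bd}Q_{ac},\qquad
[E_{ab},\Delta_{cd}]=-\delta_{ac}\Delta_{bd}-\delta_{ad}\Delta_{bc},\\
[\Delta_{ab},Q_{cd}]=\delta_{ac}\hat E_{db}+\delta_{ad}\hat E_{cb}+\delta_{bc}\hat E_{da}+\delta_{bd}\hat E_{ca}.
\end{gathered}
\end{equation}
So $Q_{ab}$, $\Delta_{ab}$ and $\hat E_{ab}$ span $\fg=\mathfrak{sp}(2N)$. By a \emph{module} we mean a subquotient of the $\fg$-module $\cP$. Under $\gl$ a module splits into isotypic components, labelled by partitions $\nu$ with at most $N$ parts. Their elements are said to have \emph{type} $\nu$, and they have degree $|\nu|$.

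Let $\cQ_j$ be the span of the products of $j$ factors $Q_{ab}$, and $\cQ=\sum_j\cQ_j$. Let $\cH=\bigoplus_k\cH_k$ be the common kernel of the $\Delta_{ab}$ in $\cP$. Define
\[
K=\sum_{a,b}E_{ab}E_{ba},\qquad \Omega=\sum_{a,b}Q_{ab}\Delta_{ab},\qquad \cC=K+(M-N-1)\mE-\Omega.
\]
By \eqref{comm}, the Casimir operator $\cC$ commutes with $\fg$. On vectors of type $\nu$,
\[
\Omega+\cC=\chi(\nu):=\sum_a\nu_a(\nu_a+M-2a).
\]
Suppose that $F$ is a $\gl$-submodule of type $\mu$ of some module, and that all $\Delta_{ab}$ annihilate $F$. Then $\cQ F$ is a module on which $\cC=\chi(\mu)$. By Pieri's rule, every type $\nu$ in $\cQ_jF$ satisfies $\nu\supset\mu$ and $|\nu|=|\mu|+2j$. Moreover
\begin{equation}\label{omega}
\Omega f=(\chi(\nu)-\chi(\mu))f\qquad\text{for $f\in\cQ_jF$ of type $\nu$.}
\end{equation}

The bijection $W=e^{-R^2/2}e^{-\nabla^2/4}$ from $\cP$ to $\cP e^{-R^2/2}$ turns polynomials into Hermite functions. With $G_{ab}=\frac12(\hat E_{ab}+\hat E_{ba})$, the relations \eqref{comm} give
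\begin{equation}\label{cayley}
W^{-1}Q_{ab}W=Q_{ab}+G_{ab}+\tfrac14\Delta_{ab},\qquad
W^{-1}\Delta_{ab}W=Q_{ab}-G_{ab}+\tfrac14\Delta_{ab}.
\end{equation}
Hence the oscillator acts on $W\cP_k$ by $k+NM/2$. If $P\in\cP_k$, $\nabla^2P=0$ and $\lambda=k+NM/2$, then $\nabla^2R^{2j}P=4j(j+\lambda-1)R^{2j-2}P$, and therefore
\begin{equation}\label{WLag}
W(R^{2j}P)=(-1)^jj!\,L_j^{\lambda-1}(R^2)\,P\,e^{-R^2/2}.
\end{equation}
We call the elements of $W(\cQ_j\cH_k)$ \emph{spherical Hermite functions}. For $N=1$ this agrees with \eqref{phi}, since $\varphi_{j,k,l}=(-4)^jW(R^{2j}H_k^{(l)})$.

\subsection{The Fischer product}

Let $(\cdot,\cdot)_0$ be the inner product on $\cP$, with norm $\|\cdot\|$, for which $\|1\|=1$ and $x_{ai},\xi_{aj},\eta_{aj}$ have adjoints $\frac12\partial_{x_{ai}},\partial_{\xi_{aj}},\partial_{\eta_{aj}}$. It is $O(m)$-invariant and satisfies $E_{ab}^*=E_{ba}$. The bosonic factor of $W$ is a multiple of an isometry into $L_2(\mR^{mN})$. By the Hermite expansion of Schwartz functions \cite[Theorem V.13]{RS}, $\cS$ consists of the series $\sum_kWf_k$ with $f_k\in\cP_k$ and $\|f_k\|$ rapidly decreasing.

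We write $\cP^\sigma$ for the isotypic components of $\cP$ under $O(m)$. They are modules.

\begin{lemma}\label{basic}
\begin{enumerate}
\item $\cP^\sigma$ is finitely generated over $\cQ$, and $\cC$ has at most $\dim\Lambda$ distinct eigenvalues on it.
\item The norm of $\cC$ is $O(k^2)$ on $\cP_k$, and $O(k)$ on $\cP^\sigma\cap\cP_k$ for fixed $\sigma$.
\item Put $|\Delta f|^2=\frac14\sum_{a,b}\|\Delta_{ab}f\|^2$. There is a constant $C$ such that
\begin{equation}\label{key}
|\Delta f|\le(\|\Omega f\|\,\|f\|)^{1/2}+C\|f\|\qquad(f\in\cP).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
Each element of $\fg$ is the sum of a bosonic and a fermionic part, and $\cP^\sigma=\mC[x]^\sigma\otimes\Lambda$ is a tensor product of representations. By Howe duality \cite{H}, $\mC[x]^\sigma$ is a finite multiple of one simple lowest weight representation.

(1) Filter $\Lambda$ by the powers of its maximal ideal. On the successive quotients of $\cP^\sigma$, each $Q_{ab}$ acts by its bosonic part, so these quotients are finitely generated. The second claim follows from Kostant's theorem \cite{K}: on the tensor product of a representation with infinitesimal character and one of finite dimension $d$, every central element satisfies a polynomial equation of degree at most $d$.

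(2) Bosonic parts have norm $O(k)$ on $\cP_k$, and fermionic parts are bounded. So $\cC$ differs by $O(k)$ from the bosonic Casimir operator, which is a scalar on $\cP^\sigma$.

(3) The operator $Q_{ab}^*-\frac14\Delta_{ab}$ acts only on $\Lambda$, so it is bounded. Hence $|\Delta f|^2\le|(\Omega f,f)_0|+C|\Delta f|\,\|f\|$, which implies \eqref{key}.
\end{proof}

\subsection{Hermitian forms}

\begin{definition}
A hermitian form on $\cP e^{-R^2/2}$ is \emph{admissible} if all operators \eqref{HV} are symmetric. Its \emph{index} is the supremum of the dimensions of its negative definite subspaces. A hermitian form on a module is \emph{contravariant} if $Q_{ab}^\dagger=\frac14\Delta_{ab}$ and $E_{ab}^\dagger=E_{ba}$.
\end{definition}

For a contravariant form, vectors of different types are orthogonal, and
\begin{equation}\label{dirac}
(\Omega f,f)=\tfrac14\sum_{a,b}(\Delta_{ab}f,\Delta_{ab}f).
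\end{equation}

\begin{lemma}\label{transfer}
A form $\langle\cdot|\cdot\rangle$ is admissible if and only if $(f,g)=\langle Wf|Wg\rangle$ is contravariant.
\end{lemma}

\begin{proof}
Admissibility means that $\nabla^2$ and all $Q_{ab}$ are symmetric, and then so is $\Delta_{ab}=\frac18[\nabla^2,[\nabla^2,Q_{ab}]]$. By \eqref{cayley}, this amounts to the symmetry of $G_{ab}$ and $Q_{ab}+\frac14\Delta_{ab}$ for $(\cdot,\cdot)$. In that case $\mE$ is symmetric, so the $\cP_k$ are orthogonal and $Q_{ab}^\dagger=\frac14\Delta_{ab}$. Taking commutators gives $E_{ab}^\dagger=E_{ba}$. The converse is immediate.
\end{proof}

Let $\sharp$ be the antilinear anti-automorphism which fixes $x_{ai}$ and exchanges $\xi_{aj}$ with $\eta_{aj}$. It fixes $Q_{ab}$ and the top monomial $\prod\xi_{aj}\eta_{aj}$, and it commutes with $\Delta_{ab}$. Let $\int$ be the Berezin integral, that is, $\pi^{-nN}$ times the Lebesgue integral of the coefficient of this monomial. The form $\int fg^\sharp$ is hermitian and non-degenerate, and integration by parts shows that it is admissible. Thus, for every $M$,
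\[
B(f,g)=\int (Wf)(Wg)^\sharp
\]
is a non-degenerate contravariant form on $\cP$. Since $W$ factorizes, $B(f,g)=(f,Jg)_0$ for an invertible operator $J$ acting only on $\Lambda$. It preserves degrees, because the $\cP_k$ are orthogonal for both forms.

\section{Orthogonality of spherical Hermite functions and inner products}\label{forms}

\subsection{Construction of the product}

Three lemmas lead to the construction. The first one is the source of both thresholds.

\begin{lemma}\label{gap}
Let $\mu\subset\nu$ be partitions with at most $N$ parts and $|\nu|-|\mu|=2j>0$. If $M\ge2N-2$, then $\chi(\nu)\ge\chi(\mu)$. If $M\ge2N-1$, then $\chi(\nu)-\chi(\mu)\ge j^2/N$.
\end{lemma}

\begin{proof}
With $d_a=\nu_a-\mu_a\ge0$ we have
\begin{align*}
\chi(\nu)-\chi(\mu)&=\sum_ad_a(d_a+2\mu_a+M-2a)\\
&\ge\sum_{a<N}d_a^2+(d_N-1)^2-1+2j(M-2N+2).
\end{align*}
The integers $d_1,\dots,d_{N-1},d_N-1$ add up to $2j-1$. So the sum of their squares is at least $1$, and also at least $(2j-1)^2/N$.
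\end{proof}

\begin{lemma}\label{pos}
Let $M\ge2N-2$ and let $F$ be as in \eqref{omega}. A non-degenerate contravariant form on $\cQ F$ which is positive definite on $F$ is positive definite.
\end{lemma}

\begin{proof}
Suppose that the form is positive definite on $\cQ_{j-1}F$, and let $0\ne f\in\cQ_jF$ have type $\nu$. Some $\Delta_{ab}f$ is non-zero, since otherwise $f$ would be orthogonal to $\cQ F$. By \eqref{omega} and \eqref{dirac}, $(\chi(\nu)-\chi(\mu))(f,f)>0$. Lemma \ref{gap} now gives $(f,f)>0$.
\end{proof}

In the rest of this subsection we assume that
\begin{equation}\label{range}
M\ge2N-1,\qquad\text{or}\qquad N=1\text{ and }M\notin-2\mN.
\end{equation}

\begin{lemma}\label{fischer}
One has $\cP=\bigoplus_{j,k}\cQ_j\cH_k$, and the summands are orthogonal for every contravariant form. If $F$ and $F'$ are orthogonal $\gl$-submodules of $\cH$, then $\cQ F$ and $\cQ F'$ are orthogonal.
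\end{lemma}

\begin{proof}
Put $I_k=\sum Q_{ab}\cP_{k-2}$. Its $B$-orthogonal complement in $\cP_k$ is $\cH_k$, so
\begin{equation}\label{dimH}
\dim\cH_k+\dim I_k=\dim\cP_k.
\end{equation}
This holds for every $M$. Suppose that $\cP_{k-2}\subset\cQ\cH$. By \eqref{omega}, $I_k$ is spanned by eigenvectors of $\Omega$. The eigenvalues are non-zero, by Lemma \ref{gap} or, for $N=1$, because $\chi(i+2j)-\chi(i)=2j(2i+2j+M-2)$. Since $\Omega\cH_k=0$, we get $\cP_k=\cH_k\oplus I_k$. By induction $\cP=\cQ\cH$.

By \eqref{comm}, $\Delta_{ab}\cQ_jF'\subset\cQ_{j-1}F'$. Moving the factors $Q_{ab}$ to the other side of the form gives both orthogonality statements. The sum is direct because $B$ is non-degenerate.
\end{proof}

In particular $B$ is non-degenerate on $\cH_k$. Its Gram operator on $\cH_k$ with respect to $(\cdot,\cdot)_0$ commutes with $\gl$ and $O(m)$. Let $\cH_k^+$ and $\cH_k^-$ be the positive and negative spectral subspaces of this operator. Then $\cP$ is the $B$-orthogonal direct sum of the modules $\cQ\cH_k^\pm$, and we define
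\[
T=\pm\operatorname{sgn}\Gamma(k+M/2)\quad\text{on }\cQ\cH_k^\pm,\qquad (f,g)_T=B(f,Tg).
\]

\begin{theorem}\label{main}
Assume \eqref{range}. The form
\[
\langle Wf|Wg\rangle=(f,g)_T=\int(Wf)(WTg)^\sharp
\]
is non-degenerate and admissible, and $\cP e^{-R^2/2}$ is the orthogonal sum of the spaces $W(\cQ_j\cH_k)$ of spherical Hermite functions.
\begin{enumerate}
\item If $M\ge2N-1$, it is an inner product.
\item If $N=1$ and $M\notin-2\mN$, it has index $\kappa$, and for suitable bases of the $\cH_k$
\begin{equation}\label{norm}
\langle\varphi_{j,k,l}|\varphi_{p,q,r}\rangle=\tfrac12\,4^{2j}j!\,\Gamma(j+k+M/2)\,\delta_{jp}\delta_{kq}\delta_{lr}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
The form $(\cdot,\cdot)_T$ is obtained from $B$ by changing signs on orthogonal submodules, so it is non-degenerate and contravariant. Lemmas \ref{transfer} and \ref{fischer} give the first assertions. For (1), apply Lemma \ref{pos} to each $\gl$-isotypic component of $\cH_k^\pm$.

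For (2), put $\lambda=k+M/2$. Every contravariant form satisfies
\begin{equation}\label{string}
(R^{2j}H,R^{2j}H')=j!\,(\lambda)_j\,(H,H')\qquad(H,H'\in\cH_k).
\end{equation}
On $\cH_k$ the form $(\cdot,\cdot)_T$ is definite, with the sign of $\Gamma(\lambda)$. An orthogonal basis with $(H_k^{(l)},H_k^{(l)})_T=\frac12\Gamma(\lambda)$ yields \eqref{norm}.

For real $\lambda$ define
\[
\kappa_\lambda=\#\{j\in\mN:\lambda+2j<0\}.
\]
If $\lambda=\frac12-i$ with $i\in\mN$, then $\Gamma(\lambda+j)<0$ for exactly $\lceil i/2\rceil=\kappa_\lambda$ values of $j\in\mN$. The index is therefore $\sum_k\kappa_{k+M/2}\dim\cH_k$. Multiplication by $R^2$ is injective, so \eqref{dimH} reads $\dim\cH_k=\dim\cP_k-\dim\cP_{k-2}$. Hence, for $N=1$ and every $M$,
\begin{equation}\label{count}
\sum_k\kappa_{k+M/2}\dim\cH_k=\sum_{k+2j<-M/2}\dim\cH_k=\kappa.
\end{equation}
This proves (2).
\end{proof}

For $N=1$ and $M>0$, formula \eqref{norm} is the orthogonality relation of \cite{CDS}. The two products can differ only by a change of basis in each $\cH_k$.

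\subsection{Extension to the Schwartz space}

For one particle, extension and self-adjointness were treated in \cite{CD}, starting from estimates for explicit transition coefficients. Inequality \eqref{key} replaces those estimates.

\begin{theorem}\label{schwartz}
Let $M\ge2N-1$. Then $\langle\cdot|\cdot\rangle$ extends to a continuous inner product on $\cS$ for which all $H_V$ are symmetric. If $V$ is bounded below on the positive semidefinite matrices, then $H_V$ with domain $\cS$ is essentially self-adjoint in the completion.
\end{theorem}

\begin{proof}
We first prove that there are constants $C,r$ with
\begin{equation}\label{tame}
(f,f)_T\le C(1+k)^r\|f\|^2\qquad(f\in\cP_k).
\end{equation}
By Lemma \ref{fischer}, $\cC$ is diagonalizable with integer eigenvalues. Let $U$ be an eigenspace, put $U^j=\bigoplus_{i\le j}\cQ_i(U\cap\cH)$, and let $\alpha_j$ be the supremum of $(f,f)_T/\|f\|^2$ on $U^j$. As $T$ preserves $\|\cdot\|$ on $\cH$, we have $\alpha_0\le\|J\|$.

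Types are orthogonal for both products, so to bound $\alpha_j$ it suffices to consider $f\in U^j\setminus U^{j-1}$ of a single type. Then $\Omega f=\omega f$ with $\omega\ge j^2/N$, by Lemma \ref{gap}. From \eqref{dirac} and \eqref{key},
\[
\omega(f,f)_T\le\alpha_{j-1}|\Delta f|^2\le\alpha_{j-1}(\sqrt\omega+C)^2\|f\|^2.
\]
Thus $\alpha_j\le(1+C\sqrt N/j)^2\alpha_{j-1}$. This gives \eqref{tame} on $U$, with constants independent of $U$. By Lemma \ref{basic} and Lagrange interpolation, the eigenprojections of $\cC$ on $\cP^\sigma\cap\cP_k$ have norm $O(k^{2\dim\Lambda})$, uniformly in $\sigma$. The $\cP^\sigma$ are orthogonal for both products, so \eqref{tame} follows.

Consequently $\sum_k(f_k,g_k)_T$ defines the required extension. There is also a converse to \eqref{tame}. Put $g=J^{-1}f$. Then $\|f\|^4=|(f,Tg)_T|^2\le(f,f)_T(g,g)_T$, and so $\|f\|^2\le C'(1+k)^r(f,f)_T$. Rapid decrease therefore has the same meaning for both norms.

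Finally, $\cP$ is an orthogonal sum of simple modules $L=\cQ F$, with $F\subset\cH$ irreducible of some type $\mu$. Put $M'=M+2\mu_N$ and $\mu'_a=\mu_a-\mu_N$. On the ordinary space $(\mR^{M'})^N$, a product of leading minors of the matrix $(x_{a,2i-1}+\sqrt{-1}\,x_{a,2i})_{a,i<N}$ gives a harmonic of type $\mu'$. It generates a simple $\fg$-module with the same lowest weight as $L$. This module is thus isomorphic to $L$, isometrically up to a factor.

After applying $W$, the orthogonal projection of $L_2(\mR^{M'N})$ onto the closure of this copy of $L$ preserves Schwartz functions and commutes with the ordinary operator $-\frac12\nabla^2+V$. That operator is essentially self-adjoint on Schwartz functions, since its potential is a polynomial bounded below \cite[Theorem X.28]{RS}. So $H_V\pm i$ maps the rapidly decreasing series in $WL$ onto a dense subspace of the completion of $WL$. This holds for every summand $L$, which proves the last claim.
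\end{proof}

\subsection{No-go results}

The obstruction for several particles lies in explicit two-dimensional spaces. Suppose for the moment that $N=l+1$ with $2\le2l\le m$. Let $Z$ be the $N\times l$ matrix with entries $x_{a,2i-1}+\sqrt{-1}\,x_{a,2i}$. Define its signed maximal minors $D_a$ by $\det(y|Z)=\sum_ay_aD_a$, where $y$ is an auxiliary column. For $r\ge1$ put
\[
h=\sum_aD_a^2,\qquad u_r=R^2h^r,\qquad v_r=h^{r-1}\sum_{a,b}Q_{ab}D_aD_b,\qquad\lambda_r=2rl+\frac{NM}2.
\]

\begin{lemma}\label{plane}
The polynomial $h^r$ lies in $\cH$ and has type $(2r,\dots,2r,0)$. The polynomials $u_r,v_r$ are linearly independent and annihilated by all $E_{ab}-E_{ba}$. For some real $\gamma_r$,
\begin{align*}
\nabla^2u_r&=4\lambda_rh^r,&(K-\gamma_r)u_r&=(8r+4l)u_r-8rv_r,\\
\nabla^2v_r&=2(M-2l)h^r,&(K-\gamma_r)v_r&=0.
\end{align*}
\end{lemma}

\begin{proof}
Every polynomial in the entries of $Z$ lies in $\cH$. The coefficient of $\xi_{11}\eta_{21}$ is zero in $u_r$ and $-D_1D_2h^{r-1}$ in $v_r$, which gives the independence.

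The operator $E_{ab}+y_a\partial_{y_b}$ multiplies $\det(y|Z)$ by $\delta_{ab}$. So on polynomials in the $D_a$ which are homogeneous of degree $d$,
\[
E_{ab}=d\,\delta_{ab}-D_b\,\partial/\partial D_a.
\]
These polynomials have type $(d,\dots,d,0)$, and $K$ acts on them by $ld(d+1)$. The same formula gives $E_{ab}v_1=2\delta_{ab}v_1$ and $E_{ab}h=2\delta_{ab}h-2D_aD_b$. Together with $E_{ab}R^2=2Q_{ab}$, this proves the claim about $E_{ab}-E_{ba}$.

Since $[\nabla^2,Q_{ab}]=4G_{ab}$, we get $\nabla^2u_r=4\lambda_rh^r$ and
\[
\nabla^2v_r=4\sum_{a,b}\hat E_{ab}(D_aD_bh^{r-1})=4\Big(2r+\frac M2-(N+2r-1)\Big)h^r=2(M-2l)h^r.
\]
Put $k_r=2rl(2r+1)$. By the Leibniz rule,
\begin{align*}
Kv_r&=v_1(K+4\mE+4N)h^{r-1}=(k_r+4-2l)v_r,\\
Ku_r&=(k_r+2N+2)u_r+4\sum_{a,b}Q_{ab}E_{ba}h^r=(k_r+2l+4)u_r+8r(u_r-v_r).
\end{align*}
So $\gamma_r=k_r+4-2l$ has the stated properties.
\end{proof}

We return to arbitrary $N$ and show that Theorem \ref{main} is optimal.

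\begin{theorem}\label{nogo}
The least index of a non-degenerate admissible form is $0$ if $M\ge2N-1$, is $\kappa$ if $N=1$ and $M$ is odd and negative, and is infinite in all other cases.
\end{theorem}

\begin{proof}
Only the lower bounds remain. Consider a non-degenerate contravariant form on $\cP$. It is non-degenerate on each $\cP_k$. So its index is infinite as soon as there are non-zero homogeneous $f$ of arbitrarily large degree with $(f,f)\le0$.

Let $N=1$ and $M$ be odd. By Lemma \ref{fischer}, each $\cH_k$ has an orthogonal basis of vectors with $(H,H)\ne0$. If $\Gamma(k+M/2)(H,H)<0$ for one of them, then \eqref{string} shows that the index is infinite. Otherwise the signs are those of \eqref{norm}, and the index is $\kappa$.

If $N=1$ and $M\in-2\mN$, then $(R^{2j},R^{2j})=0$ for $j>-M/2$, again by \eqref{string}.

If $N\ge2$ and $M\le0$, let $f$ be any power of $x_{21}$. Then $(Q_{11}f,Q_{11}f)=\frac M2(f,f)$, so $f$ and $Q_{11}f$ are not both positive.

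If $1\le M\le2N-2$, put $l=\lceil M/2\rceil$. Then $2l\le m$ and $l+1\le N$, so Lemma \ref{plane} applies to the first $l+1$ supervectors. The relation $(Ku_r,v_r)=(u_r,Kv_r)$ gives
\[
(v_r,v_r)=\frac{2r+l}{2r}(u_r,v_r)=\frac{2r+l}{4r}(M-2l)(h^r,h^r).
\]
As $M\le2l$, the vectors $h^r$ and $v_r$ are not both positive.
\end{proof}

\section{Schr\"odinger equations in superspace}\label{schr}

Let $\fn(V)$ be the total dimension of the generalized eigenspaces of $H_V$ in $\cS$ for eigenvalues $E$ with $\operatorname{Im}E>0$. Since $\sharp$ commutes with $H_V$, the lower half-plane gives the same number.

\subsection{Real eigenvalues}

For $M=2N-2$ no admissible inner product exists. Each simple subquotient of $\cP$ still carries one, and this is enough.

\begin{theorem}\label{real}
If $M\ge2N-2$, then $\fn(V)=0$ for every $V$.
\end{theorem}

\begin{proof}
Let $\sum_kWf_k\ne0$ be an eigenfunction in $\cS$ with eigenvalue $E$. As $H_V$ commutes with $O(m)$, we may assume that all $f_k$ lie in one $\cP^\sigma$. By Lemma \ref{basic}, the module $U$ which they generate is finitely generated. So it has a simple quotient $L$.

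Let $F$ be the part of $L$ of lowest degree. It is irreducible under $\gl$, of type $\mu$ say, and $L=\cQ F$. A simple lowest weight module with real lowest weight has a non-degenerate contravariant form which is positive definite on $F$ (the Shapovalov form, see \cite{EHW}). By Lemma \ref{pos} it is positive definite on $L$. Pull it back to a semidefinite form $(\cdot,\cdot)$ on $U$.

Let $\alpha_k$ be the supremum of $(f,f)/\|f\|^2$ on $U\cap\cP_k$. For $f$ of type $\nu$ in this space, put $\omega=\chi(\nu)-\chi(\mu)$, so that $\omega\ge k^2/N-O(k)$. We have $(\Omega f,f)=\omega(f,f)$. Also $\Omega f=\chi(\nu)f-\cC f$ has norm at most $(\omega+O(k))\|f\|$, by Lemma \ref{basic}. Now \eqref{dirac} and \eqref{key} give $\alpha_k\le(1+O(1/k))\alpha_{k-2}$ for large $k$. Hence $\alpha_k$ grows at most polynomially.

The form therefore extends to rapidly decreasing series with terms in $U$. By \eqref{cayley}, $W^{-1}H_VW$ acts symmetrically on such series. Some $f_k$ has non-zero image in $L$, so $\sum_k(f_k,f_k)>0$. It follows that $E$ is real.
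\end{proof}

\subsection{One particle}

Let $N=1$, and let $\cS_+$ consist of the restrictions of Schwartz functions to $[0,\infty)$. For $u\in\cS_+$ define $u(R^2)\in\cS$ by Taylor expansion in the nilpotent part of $R^2$. For $P\in\cP_k$ the Leibniz rule gives
\begin{equation}\label{radial}
H_V\big(u(R^2)P\big)=(\cL_{k+M/2}u)(R^2)P-\tfrac12u(R^2)\nabla^2P,
\end{equation}
where $\cL_\lambda=-2(s\partial_s^2+\lambda\partial_s)+V(s)$. For real $\lambda$, let $X_\lambda$ be the sum of the generalized eigenspaces of $\cL_\lambda$ in $\cS_+$ with $\operatorname{Im}E>0$.

\begin{lemma}\label{upper}
For every $V$ one has $\dim X_\lambda\le\kappa_\lambda$.
\end{lemma}

\begin{proof}
The functional $\rho_\lambda(f)=\Gamma(\lambda)^{-1}\int_0^\infty f(s)s^{\lambda-1}ds$ on $\cS_+$ continues to an entire function of $\lambda$, with $\rho_{-d}(f)=(-1)^df^{(d)}(0)$ for $d\in\mN$. The identity $\rho_\lambda(sf'+\lambda f)=0$ holds for $\lambda>0$, hence for all $\lambda$. Applied to $f=u'\bar w-u\bar w'$, it shows that $\cL_\lambda$ is symmetric for the form $\rho_\lambda(u\bar w)$. This form therefore vanishes on $X_\lambda$.

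Let $\lambda\notin-\mN$. If $\dim X_\lambda>\kappa_\lambda$, some non-zero $u\in X_\lambda$ is $O(s^{\kappa_\lambda})$ at $0$. Since $\lambda+2\kappa_\lambda>0$, the number $\rho_\lambda(|u|^2)$ is given by a convergent integral. It is thus non-zero, a contradiction.

Let $\lambda=-d$ with $d\in\mN$. The radical of the form is $s^{d+1}\cS_+$. It meets $X_\lambda$ trivially, because $\cL_{-d}\,s^{d+1}=s^{d+1}\cL_{d+2}$ and $X_{d+2}=0$. So $X_\lambda$ embeds as a neutral subspace in a non-degenerate space of dimension $d+1$. Hence $\dim X_\lambda\le\lfloor(d+1)/2\rfloor=\kappa_\lambda$.
\end{proof}

\begin{lemma}\label{lower}
Let $\lambda<0$ and $V(s)=-s/2+\eps s^2$. For small $\eps>0$, the operator $\cL_\lambda$ on $\cS_+$ has $\kappa_\lambda$ distinct eigenvalues with $\operatorname{Im}E>0$.
\end{lemma}

\begin{proof}
For $\eps=0$, Laguerre's equation shows that $\cL_\lambda u=Eu$ has the solutions
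\[
u_j(s)=e^{is/2}L_j^{\lambda-1}(-is),\qquad E_j=-i(\lambda+2j).
\]
Exactly $\kappa_\lambda$ of the $E_j$ lie in the upper half-plane. We show that for small $\eps>0$ there is an eigenvalue near each of them.

The substitution $w(r)=r^{\lambda-1/2}u(r^2)$ turns the equation into
\[
-\frac12w''+\Big(\frac{(2\lambda-1)(2\lambda-3)}{8r^2}-\frac{r^2}2+\eps r^4\Big)w=Ew.
\]
For $\eps\ge0$ the potential is at least $-Cr^2$ on $[1,\infty)$, so infinity is in the limit point case \cite[Chapter 9]{CL}. For $\operatorname{Im}E>0$ there is thus a unique solution in $L_2(1,\infty)$ with $w(1)=1$. The Weyl function $\fm_\eps(E)=w'(1)$ is holomorphic and takes values in a half-plane. For $\eps>0$ this solution decreases rapidly with all its derivatives (see the appendix).

Suppose that $\lambda$ is not an integer. The value $\fm_\eps(E)$ lies in the Weyl disc of every interval $[1,b]$. This disc depends continuously on $\eps$, and for $\eps=0$ it shrinks to a point as $b\to\infty$. Hence $\fm_\eps\to\fm_0$ pointwise, and locally uniformly by Montel's theorem. The equation in $s$ has a unique entire solution with $u(0)=1$, which depends holomorphically on $(\eps,E)$. With $w$ the corresponding function of $r$, put
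\[
\Phi_\eps(E)=w'(1)-\fm_\eps(E)w(1).
\]
For $\eps>0$ the zeros of $\Phi_\eps$ are eigenvalues on $\cS_+$. Now $\int_1^\infty|u_j|^2s^{\lambda-1}ds$ is finite exactly when $\lambda+2j<0$. So $\Phi_0(E_j)=0$ for these $j$, while the solution $\bar u_j$ shows that $\Phi_0(\bar E_j)\ne0$ for large $j$. Hurwitz's theorem gives the required zeros of $\Phi_\eps$.

Suppose that $\lambda=-d$ is an integer. Here we follow the observation of \cite{P} that $\cL_\lambda$ acts on $\mC[[s]]/(s^{d+1})$. For $\eps=0$ and $2j<d$, the class of $u_j$ is non-zero. So for small $\eps$ this finite matrix has an eigenvalue $E$ near $E_j$. In the equation for $u=\sum c_ps^p$, the coefficient of $s^p$ expresses $(p+1)(p-d)c_{p+1}$ through $c_0,\dots,c_p$. An eigenvector solves these relations for $p\le d$, and $c_{d+1}$ is then free. We obtain two independent power series solutions. They converge everywhere, since the only finite singular point is the regular singular point $0$. All solutions are therefore entire, including the one which decreases at infinity.
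\end{proof}

\begin{theorem}\label{one}
Let $N=1$ and let $M$ be arbitrary. Then $\fn(V)\le\kappa$ for every $V$, and equality holds for $V=-R^2/2+\eps R^4$ with small $\eps>0$.
\end{theorem}

\begin{proof}
Let $\cH_p^b$ be the space of harmonics of degree $p$ on $\mR^m$, and $\Lambda^q$ the part of $\Lambda$ of degree $q$. The $O(m)$-isotypic components of $\cS(\mR^m)$ are the spaces $\cS_+\otimes\cH_p^b$, with $u\otimes P$ standing for $u(|x|^2)P$. The difference $u(R^2)-u(|x|^2)$ has positive Grassmann degree. So $u\otimes P\mapsto u(R^2)P$ identifies $\bigoplus_q\cS_+\otimes\cH_p^b\otimes\Lambda^q$ with the corresponding component of $\cS$.

The Laplacian maps $\cH_p^b\otimes\Lambda^q$ to $\cH_p^b\otimes\Lambda^{q-2}$. By \eqref{radial}, $H_V$ is triangular on each component, with diagonal entries $\cL_{p+q+M/2}$. Lemma \ref{upper} gives
\[
\fn(V)\le\sum_{p,q}\kappa_{p+q+M/2}\dim(\cH_p^b\otimes\Lambda^q)=\kappa,
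\]
where the last step uses $\cP=\bigoplus_{j,p,q}|x|^{2j}\cH_p^b\otimes\Lambda^q$.

Conversely, let $k<-M/2$, $0\ne H\in\cH_k$, and let $u$ be an eigenfunction from Lemma \ref{lower} with $\lambda=k+M/2$. Then $u(R^2)H$ is a non-zero eigenfunction of $H_V$. It is also an eigenfunction of $\cC$ with eigenvalue $k(k+M-2)$, and these numbers are distinct for $0\le k<-M/2$. Different $k$ therefore contribute independently, and \eqref{count} gives $\fn(V)\ge\kappa$.
\end{proof}

\subsection{Several particles}

For a polynomial $U$ in the $Q_{ab}$, let $\overline U$ be the degree-preserving part of the operator $W^{-1}UW$. We need first order perturbation theory in the following form.

\begin{lemma}\label{pert}
Let $U$ be a real polynomial of degree $q\ge2$ whose top part is positive on the non-zero positive semidefinite matrices. Let $\zeta$ be an eigenvalue of $\overline U$ on $\cP_k$. As $\eps\downarrow0$, the operator $H(\eps)=H_{R^2/2+\eps U}$ has an eigenfunction in $\cS$ with eigenvalue $k+NM/2+\eps\zeta+o(\eps)$.
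\end{lemma}

\begin{proof}
We work in $L_2(\mR^{mN})\otimes\Lambda$. Write $U=U_0(x)+Y(x)$, where $U_0\ge c|x|^{2q}$ is scalar, $c>0$, and $Y$ is a matrix polynomial of degree at most $2q-2$. Let $A_\eps$ be the bosonic oscillator plus $\eps U_0$. Then $H(\eps)=A_\eps+\Theta+\eps Y$ for a constant matrix $\Theta$, and we take this as a sum of forms.

Since $A_\eps\to A_0$ on Schwartz functions, $A_\eps^{-1}\to A_0^{-1}$ strongly. The convergence holds in norm, because $0\le A_\eps^{-1}\le A_0^{-1}$ and $A_0^{-1}$ is compact. Moreover $\eps|Y|\le C\eps^{1/q}(1+\eps U_0)$, so $A_\eps^{-1/2}\eps YA_\eps^{-1/2}\to0$ in norm. The formula
\[
(H(\eps)-z)^{-1}=A_\eps^{-1/2}\big(1+A_\eps^{-1/2}(\Theta+\eps Y-z)A_\eps^{-1/2}\big)^{-1}A_\eps^{-1/2}
\]
now shows that the Riesz projections $\Pi_\eps$ for a small circle about $E_0=k+NM/2$ converge in norm to the projection $\Pi_0$ onto $W\cP_k$.

The kernel of $\Pi_0$ is a Schwartz function. Hence $\Pi_0U$ is bounded, and $\Pi_0(H(\eps)-E_0)=\eps\Pi_0U$ on the range of $\Pi_\eps$. For small $\eps$, $\Pi_0$ maps this range bijectively onto $W\cP_k$, and the inverse $I_\eps$ tends to the inclusion map. So the restriction of $(H(\eps)-E_0)/\eps$ to the range of $\Pi_\eps$ is similar to $\Pi_0UI_\eps$. This tends to $W\overline UW^{-1}$ on $W\cP_k$, which gives the eigenvalue. The eigenfunction lies in $\cS$ by the appendix.
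\end{proof}

\begin{theorem}\label{many}
If $N\ge2$ and $M\le2N-3$, then $\sup_V\fn(V)=\infty$, even among potentials bounded below on the positive semidefinite matrices.
\end{theorem}

\begin{proof}
Adding a non-interacting particle in a harmonic potential turns one non-real eigenvalue into infinitely many. For $M<0$ the claim thus follows from Theorem \ref{one}. For $M\ge0$ put $l=\lfloor M/2\rfloor+1$. Then $M<2l\le m$ and $l+1\le N$, and we may assume $N=l+1$. Consider
\[
U=\frac23\sum_{a,b}Q_{ab}^2+p(R^2),
\]
with a real polynomial $p$ to be chosen. We compute $\overline U$ on the plane spanned by $u_r$ and $v_r$.

By \eqref{comm} and \eqref{cayley}, up to a real function of $\mE$,
\[
\overline{\textstyle\sum Q_{ab}^2}=\tfrac12\Omega+K+\tfrac14\sum_{a,b}(E_{ab}-E_{ba})^2.
\]
The last sum vanishes on the plane. The plane lies in the module generated by $h^r$, so $\cC$ is a scalar on it. Hence the first term of $U$ contributes $K$, up to a real scalar.

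By Lemma \ref{plane}, $\nabla^2$ annihilates $h^r$ and $w_r=v_r-\frac{M-2l}{2\lambda_r}u_r$. By \eqref{WLag}, $u_r=R^2h^r$ and $w_r$ are eigenvectors of $\overline{p(R^2)}$. The orthogonality of the Laguerre polynomials shows that the eigenvalue of $u_r$ exceeds that of $w_r$ by
\[
t_r(p)=\int_0^\infty p(s)\Big(\frac{(\lambda_r-s)^2}{\Gamma(\lambda_r+1)}-\frac{s^2}{\Gamma(\lambda_r+2)}\Big)s^{\lambda_r-1}e^{-s}\,ds.
\]
So $\overline U$ preserves the plane. Up to a real multiple of the identity, its matrix in the basis $u_r,v_r$ is
\begin{equation}\label{matrix}
\begin{pmatrix}8r+4l+t_r(p)&(M-2l)\,t_r(p)/(2\lambda_r)\\-8r&0\end{pmatrix}.
\end{equation}
If $t_r(p)=-(8r+4l)$, the trace is zero, and the determinant is positive because $M<2l$. The eigenvalues are then not real.

The densities of the functionals $t_r$ are $s^{\lambda_1-1}e^{-s}$ times polynomials with distinct orders of vanishing at $0$. So for any $r_0$ the functionals $t_1,\dots,t_{r_0}$ are linearly independent on $\mR[s]$, and hence on the polynomials of degree less than some $q\ge3$. We can therefore choose $p$ monic of degree $q$ with $t_r(p)=-(8r+4l)$ for all $r\le r_0$. The planes lie in different degrees, so Lemma \ref{pert} gives $\fn(R^2/2+\eps U)\ge r_0$ for small $\eps>0$.
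\end{proof}

\begin{example}
Take two particles in $\mR^{3|2}$, so that $M=l=1$ and $\lambda_1=3$. For $p=-2s^2$ one finds $t_1(p)=-12$, and \eqref{matrix} has eigenvalues $\pm4i$. Lemma \ref{pert} applies to $-\frac32U$. Hence the confining quartic oscillator
\[
-\frac12\nabla^2+\frac12R^2+\eps\Big(3R^4-\sum_{a,b}\langle\bx_a,\bx_b\rangle^2\Big)
\]
has eigenvalues near $5$ with imaginary parts $\pm6\eps+o(\eps)$.
\end{example}

\section{Mehler formula}\label{secmehler}

Let $N=1$. For $\beta\in\mC\setminus(-\mN)$ define polynomials in $s,t,w$ by
\[
Z_k^\beta=\sum_{i=0}^{\lfloor k/2\rfloor}\frac{(st)^i(2w)^{k-2i}}{i!\,(k-2i)!\,(2-\beta-k)_i},\qquad
g_{j,k}^\beta=\frac{j!}{(\beta+k)_j}L_j^{\beta+k-1}(s)L_j^{\beta+k-1}(t)Z_k^\beta.
\]
For $M=2\beta>1$, the Gegenbauer kernel $F_k$ of \cite{CDS} equals $\frac12\pi^{-\beta}\Gamma(\beta+k)Z_k^\beta$. For arbitrary $M$, let $g_{j,k}$ be the constant term in the Laurent expansion of $g_{j,k}^\beta$ at $\beta=M/2$. Unless $M\in-2\mN$, this is just the value at $M/2$.

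Let $\mathcal E_{d,\gamma}$ be the generalized eigenspace of $\cC$ in $W\cP_d$ for the eigenvalue $\gamma$. For $M\notin-2\mN$ these are the spaces $W(R^{2j}\cH_k)$, with
\begin{equation}\label{group}
2j+k=d,\qquad k(k+M-2)=\gamma.
\end{equation}
For $M\in-2\mN$ they take over the role of those spaces, and \eqref{group} can have two solutions. In all cases they span $\cP e^{-R^2/2}$. They are orthogonal for every admissible form, since $\cC$ is symmetric and, as the next theorem shows, its eigenvalues are real.

\begin{theorem}\label{mehler}
Let $M$ be arbitrary, and put $s=R_\bx^2$, $t=R_\by^2$, $w=\langle\bx,\by\rangle$. For $|z|<1$,
\begin{equation}\label{M}
\sum_{j,k}z^{2j+k}g_{j,k}=(1-z^2)^{-M/2}\exp\frac{2zw-z^2(s+t)}{1-z^2}.
\end{equation}
Each Grassmann component converges absolutely and locally uniformly, with all derivatives. The sum of $\pi^{-M/2}e^{-(s+t)/2}g_{j,k}$ over the solutions of \eqref{group} is the integral kernel of the projection onto $\mathcal E_{d,\gamma}$.
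\end{theorem}

\begin{proof}
First let $s,t,w$ be complex numbers, and consider \eqref{M} with $g_{j,k}^\beta$ in place of $g_{j,k}$ and $\beta$ in place of $M/2$. On both sides, the coefficient of $z^d$ is polynomial in $s,t,w$ and rational in $\beta$. For $2\beta=3,4,\dots$ the two coefficients agree, by the classical Mehler formula on $\mR^{2\beta}$ in spherical co-ordinates (see \cite[Section 2.1]{CDS}). So they agree for all $\beta$.

Let $(\beta,s,t,w)$ vary in a compact set on which $\beta\notin-\mN$. There is a $\delta>0$ with $|\beta+r|\ge\delta(r+1)$ for all $r\in\mN$. Hence $|(\beta+k)_i|\ge\delta^ii!$, and $|(2-\beta-k)_i|\ge\delta^ii!$ for $2i\le k$. The multinomial theorem and \eqref{lag} now give
\[
|Z_k^\beta|\le\frac{C^k}{k!},\qquad
|L_j^{\beta+k-1}(s)|\le\frac{|(\beta+k)_j|}{j!}\sum_i\frac{(j|s|/\delta)^i}{(i!)^2}\le\frac{|(\beta+k)_j|}{j!}e^{C\sqrt j}.
\]
Let $b$ be a bound for $|\beta|$, and let $|z|^2\le\rho'<\rho<1$. The series is then dominated by a constant times
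\[
\sum_{j,k}\frac{C^k}{k!}\frac{(b+k)_j}{j!}\rho^j=(1-\rho)^{-b}e^{C/(1-\rho)}.
\]
Averaging over the circle $|\beta-M/2|=\frac12$ yields \eqref{M} for complex $s,t,w$. By Cauchy's estimates the series can be differentiated termwise. We may therefore substitute $R_\bx^2$, $R_\by^2$ and $\langle\bx,\by\rangle$, by Taylor expansion in their nilpotent parts.

After multiplication by $\pi^{-M/2}e^{-(s+t)/2}$, the right-hand side of \eqref{M} is the product of the classical Mehler kernel and the fermionic one of \cite[Section 4.3]{CDS}. Its coefficient of $z^d$ is thus the kernel of the projection onto $W\cP_d$. It remains to show that $(\cC-\gamma)^2$, acting on $\bx$, annihilates the sum of the $g_{j,k}$ over the solutions of \eqref{group}.

On functions of $s,t,w$ one has, with $\beta=M/2$,
\[
\mE=2s\partial_s+w\partial_w,\qquad\nabla^2=4s\partial_s^2+4w\partial_s\partial_w+t\partial_w^2+4\beta\partial_s.
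\]
So $\cC$ acts as an operator $\cC_\beta$ which is affine in $\beta$. Let $\cC'$ be its derivative in $\beta$. The identity $\cC_\beta g_{j,k}^\beta=k(k+2\beta-2)g_{j,k}^\beta$ holds in the classical cases, hence for all $\beta$.

The poles of $1/(\beta+k)_j$ lie in $\beta\le-k$ and those of $Z_k^\beta$ in $\beta\ge2-k$, so all poles of $g_{j,k}^\beta$ are simple. Let $a_{j,k}$ be the residue at $\beta=M/2$. For a solution of \eqref{group}, expanding the identity at $M/2$ gives
\[
(\cC-\gamma)a_{j,k}=0,\qquad(\cC-\gamma)g_{j,k}=(2k-\cC')a_{j,k}.
\]
The sum of all $g_{j,k}^\beta$ with $2j+k=d$ is polynomial in $\beta$, so their residues add up to zero. Being eigenvectors of $\cC$, they add up to zero for each $\gamma$ separately. Summing over \eqref{group}, we get $(\cC-\gamma)\sum g_{j,k}=\sum2ka_{j,k}$, and this is annihilated by $\cC-\gamma$.
\end{proof}

\begin{remark}
In the arXiv version of \cite{CDS}, the formula for $M>1$ is stated with pointwise convergence for $|z|=1$. It should be read as an Abel limit. Indeed, at $s=t=w=0$ the series is $\sum_j(M/2)_jz^{2j}/j!$, whose terms do not tend to zero if $M\ge2$ and $|z|=1$. Theorem \ref{mehler} gives the Abel limit for every $M$ whenever $z^2\ne1$.
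\end{remark}

\section{Conclusions and summary}\label{concl}

The condition $M>0$ of \cite{CDS} is the case $N=1$ of the sharp condition $M\ge2N-1$. The eigenvalues stay real for exactly one more value of $M$. Table \ref{table} covers all $m,n,N\ge1$, with $\kappa$ as in \eqref{kappa}.

\begin{table}[ht]
\caption{Non-degenerate admissible forms and non-real eigenvalues}\label{table}
\begin{tabular}{l||c|c}
Range&Least index&$\sup_V\fn(V)$\\\hline\hline
$M\ge2N-1$&$0$&$0$\\
$M=2N-2$&$\infty$&$0$\\
$N=1$, $M<0$ odd&$\kappa$&$\kappa$\\
$N=1$, $M<0$ even&$\infty$&$\kappa$\\
$N\ge2$, $M\le2N-3$&$\infty$&$\infty$
\end{tabular}
\end{table}

These results concern polynomial potentials and Schwartz eigenfunctions. Singular interactions are not treated, nor is the completeness of the generalized eigenfunctions for $M\le2N-2$.

\section{Appendix}

The Laguerre polynomial
\begin{equation}\label{lag}
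L_j^{\lambda-1}(s)=\frac{(\lambda)_j}{j!}\sum_{i=0}^j\frac{(-j)_i}{(\lambda)_i}\frac{s^i}{i!}
\end{equation}
depends polynomially on $\lambda$, has degree $j$, and solves $sL''+(\lambda-s)L'+jL=0$. For $\lambda>0$ these polynomials are orthogonal for $s^{\lambda-1}e^{-s}ds$ on $(0,\infty)$, with squared norms $\Gamma(\lambda+j)/j!$.

We also used the following decay property. Let $\psi$ be a square integrable, vector-valued solution of $\sum_i\partial_{x_i}^2\psi=\mathcal V\psi$ outside a ball or on a half-line. Suppose that the matrix $\mathcal V$ and all its derivatives have polynomial growth, and that $\mathcal V+\mathcal V^*\ge2$ for large $|x|$. Then $\psi$ and all its derivatives decrease exponentially. Indeed, $\sum_i\partial_{x_i}^2|\psi|^2\ge2|\psi|^2$ for large $|x|$. So $|\psi|^2$ tends to zero by the mean value inequality, and it is $O(e^{-|x|})$ by the maximum principle. Interior elliptic estimates then bound the derivatives.

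\end{document}
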